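\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Convex normal tilings beyond Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Normal tilings, convex tiles, starshaped tiles, octahedral norms, Asplund spaces}

\begin{abstract}
A tiling of a normed space is $K$-normal if, for some $r>0$, every tile lies between two concentric balls of radii $r$ and $Kr$. Every separable Banach space is known to have a normal tiling with starshaped tiles, and Preiss obtained convex tiles in $\ell_2$.

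We obtain convex tiles, with an absolute constant $K$, in every separable Banach space whose dual is not Asplund or has no finite cotype. This includes all separable spaces that contain $\ell_1$ or fail the Radon--Nikod\'ym property, and some reflexive spaces that are not isomorphic to a Hilbert space. In $\ell_1$, $L_1[0,1]$ and $C[0,1]$ any $K>1$ can be achieved, which is optimal for $\ell_1$. We also show that every normed space, separable or not, has a $42$-normal starshaped tiling.
\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
Let $X$ be a real normed space. A \emph{tiling} of a set $T\subset X$ is a family $\{C_\alpha\}$ of closed sets with non-empty interior whose union is $T$ and whose pairwise intersections have empty interior. It is \emph{convex}, or \emph{starshaped}, when all its tiles are. It is \emph{$K$-normal} if there are $r>0$ and points $c_\alpha$, called centres, such that
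$$B(c_\alpha,r)\subset C_\alpha\subset B(c_\alpha,Kr)\quad\text{for all }\alpha,$$
and it is \emph{normal} if this holds for some $K$. Balls are closed, and $B_X=B(0,1)$.
\end{defn}

Cubes give convex normal tilings of $c_0$ and $\ell_\infty$. Klee \cite{Klee} showed that $\ell_1(\Gamma)$ is tiled by unit balls when $|\Gamma|^{\aleph_0}=|\Gamma|$ and $\Gamma$ is infinite, but his construction has no separable counterpart. For general normed spaces, Fonf, Pezzotta and Zanco \cite{FPZ} found tilings by bounded convex sets that contain balls of a fixed radius, without a common bound on the diameters. Preiss \cite{Preiss} achieved both bounds in $\ell_2$.

Deville and Garc\'ia-Bravo \cite[Theorem 2.1]{DG} adapted the method of Preiss to spaces with a Schauder basis, obtaining normal tilings with starshaped tiles. Deville and Jim\'enez-Sevilla \cite{DJ} extended this to all separable Banach spaces, with any constant $K>117.5$. Both papers use Voronoi cells, which need not be convex for a non-Euclidean norm. The question of which separable spaces have \emph{convex} normal tilings is left open in both, and \cite{DG} singles out $\ell_p$ for $p\neq2$.

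There has been recent progress around the case $p=1$. De Bernardi, Russo and Somaglia \cite{DRS} found non-overlapping unit balls whose union is dense in $\ell_1$, and with Sezgek they proved a related packing theorem for separable octahedral spaces \cite[Section 4.1]{DRSS1}. On the other hand, $\ell_1$ has no tiling by balls \cite[Theorem A]{DRSS2}.

\medskip

Our main result, Theorem \ref{thm:cuts}, replaces starshaped tiles by convex ones in a large class of spaces, with no basis required. A separable Banach space whose dual is not Asplund has a convex $50$-normal tiling. This applies, for instance, to every separable non-reflexive Banach lattice. A separable octahedral space has a convex $K$-normal tiling for every $K>1$. In particular the question of \cite{DG} has a positive answer for $\ell_1$, with the best possible range of constants. The proof, given in Section \ref{sec:cuts}, uses successive cuts by hyperplanes and is independent of the construction of Preiss. It borrows from \cite{Klee} the idea of moving a centre away from the point to be covered along a new direction.

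Section \ref{sec:cotype} treats separable spaces whose dual has no finite cotype, by subdividing a tiling due to Preiss. As far as we know, this gives the first reflexive spaces with convex normal tilings that are not isomorphic to a Hilbert space. We do not settle the convex problem for all separable spaces. None of our hypotheses holds in a superreflexive space, and the case of $\ell_p$ with $1<p<\infty$, $p\ne2$, remains open.

For starshaped tiles no hypothesis is needed at all. In Section \ref{sec:star} we extend the theorems of \cite{DG,DJ} to every normed space, and lower the constant to $42$.

\section{Tiling separable spaces by successive cuts}\label{sec:cuts}

\begin{defn}
A Banach space is \emph{Asplund} if each of its separable subspaces has a separable dual. A Banach space $X$ is \emph{octahedral} (see \cite{God}) if for every finite-dimensional subspace $E\subset X$ and every $\lambda\in(0,1)$ there is a unit vector $u$ such that
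\begin{equation}\label{eq:oct}
\|y+tu\|\ge\lambda(\|y\|+|t|)\quad\text{for all }y\in E,\ t\in\R.
\end{equation}
\end{defn}

\begin{thm}\label{thm:cuts}
Let $X$ be a separable Banach space.
\begin{enumerate}
\item If $X^*$ is not Asplund, then $X$ admits a convex $50$-normal tiling.
\item If $X$ is octahedral, then $X$ admits a convex $K$-normal tiling for every $K>1$.
\end{enumerate}
\end{thm}

Both statements come from one procedure, which we now describe. Fix a dense sequence $(x_n)_{n\geq1}$ in $X\ne\{0\}$, numbers $\kappa,\theta\in(0,1)$ and $\eps\in(0,\theta)$, and put
$$D=\frac{2\eps}{\kappa},\qquad \rho=1+D+\eps,\qquad R=\frac{\rho+\eps}{\kappa}.$$

A \emph{cell} is a finite list of inequalities $g(x)\ge a$, with $g\in B_{X^*}$ and $a\in\R$. The functionals $g$ are the \emph{normals} of the cell. A point \emph{lies in} the cell if it satisfies all the inequalities. A point $x$ is \emph{near} the cell if $g(x)\ge a-\eps$ for each of them. Thus, if $x$ lies in a cell, every point of $B(x,\eps)$ is near that cell.

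The procedure calls for two kinds of choices.
\begin{enumerate}[(A)]
\item To \emph{cut a cell in the direction} $d\ne0$, we choose $g\in B_{X^*}$ with $g(d)\ge\kappa\|d\|$. For a level $a$ specified below, the cell is replaced by two \emph{halves}, obtained by adding to its list $g(x)\ge a$ and $-g(x)\ge-a$ respectively.
\item An \emph{inward vector} for a cell is a vector $u\in B_X$ such that $g(u)\ge\theta$ for all normals $g$ of the cell.
\end{enumerate}
The hypotheses on $X$ will be used only to make the choices (A) in such a way that the required inward vectors exist.

We begin with one cell, whose list is empty, and give it the centre $0$. At the start of stage $n\ge1$ there are finitely many cells, each carrying a centre. The stage has three steps.

\smallskip\noindent\textbf{Step 1.} Consider each cell such that $x_n$ is near it and its centre $c$ satisfies $\|x_n-c\|>R$. Cut it in the direction $x_n-c$, along the hyperplane $g(x-c)=\rho$. The half given by $g(x-c)\le\rho$ keeps the centre $c$, and the other half has no centre for the moment. We have
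\begin{equation}\label{eq:far}
g(x_n-c)>\kappa R=\rho+\eps,
\end{equation}
so $x_n$ is near the half without a centre.

\smallskip\noindent\textbf{Step 2.} Suppose that two points $x_i,x_j$, with $i,j\le n$ and $\|x_i-x_j\|>D$, are near the same cell without a centre. Cut this cell in the direction $x_i-x_j$, along the hyperplane through $m=(x_i+x_j)/2$. Since
$$g(x_i-m)=-g(x_j-m)>\kappa D/2=\eps,$$
exactly one of $x_i,x_j$ is near each half. So the number of indices $k\le n$ with $x_k$ near a given half is positive, and is smaller than the corresponding number for the cell that was cut. We repeat this operation as long as possible, and it stops after finitely many cuts.

\smallskip\noindent\textbf{Step 3.} For each cell without a centre, take $j\le n$ with $x_j$ near the cell, take an inward vector $u$, and give the cell the centre $x_j+u$.

\begin{lem}\label{lem:procedure}
Suppose that all stages can be carried out. For each centre $c$, let $C_c$ be the set of points lying in all the successive cells that carry $c$. Then $\{C_c\}$ is a convex tiling of $X$ and
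$$B(c,\theta-\eps)\subset C_c\subset B(c,R).$$
\end{lem}

\begin{proof}
Each $C_c$ is closed and convex. At every moment the existing cells cover $X$, and any two of them lie on opposite sides of a closed hyperplane. Any two centres are eventually present together, so the sets $C_c$ have pairwise intersections with empty interior.

Once a cell has the centre $c$, it only acquires inequalities $g(x-c)\le\rho$ with $\|g\|\le1$. Therefore:
\begin{equation}\label{eq:safe}
\text{if $x$ lies in a cell with centre $c$ and $\|x-c\|\le\rho$, then $x\in C_c$.}
\end{equation}

\begin{itemize}
\item \emph{Inner radius.} When the centre $c=x_j+u$ is assigned, each inequality $g(x)\ge a$ of its cell satisfies $g(c)\ge a-\eps+\theta$. Hence $B(c,\theta-\eps)$ lies in the cell, and is contained in $C_c$ by \eqref{eq:safe}. The same conclusion holds for the initial centre.

\item \emph{Outer radius.} Suppose $x\in C_c$ and $\|x-c\|>R$. Every tail of $(x_n)$ is dense, so there is a stage $n$, after the creation of $c$, with $\|x_n-x\|\le\eps$ and $\|x_n-c\|>R$. Then $x_n$ is near the cell carrying $c$, and this cell is cut in Step 1. By \eqref{eq:far} we get $g(x-c)>\rho$, contradicting $x\in C_c$.

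\item \emph{Covering.} Let $x\in X$ and choose $i$ with $\|x-x_i\|\le\eps$. At the end of stage $i$ the point $x$ lies in a cell, say with centre $c$. If $x\notin C_c$, let $n>i$ be the first stage after which $x$ does not lie in the cell carrying $c$. At that stage $x$ lies in a half left without a centre in Step 1, and hence in a cell that receives a centre $c'=x_j+u$ in Step 3. Both $x_i$ and $x_j$ are near this cell, and Step 2 has ended, so $\|x_i-x_j\|\le D$. Thus $\|x-c'\|\le\eps+D+1=\rho$, and $x\in C_{c'}$ by \eqref{eq:safe}.\qedhere
\end{itemize}
\end{proof}

The constant of normality given by Lemma \ref{lem:procedure} satisfies
\begin{equation}\label{eq:ratio}
\lim_{\eps\to0}\frac{R}{\theta-\eps}=\frac1{\kappa\theta}.
\end{equation}

The second lemma is a simple form of Stegall's construction of trees \cite{Stegall}. We include a proof.

\begin{lem}\label{lem:tree}
Suppose that $X^*$ is not Asplund. Then there is a family $\mathcal A$ of finite subsets of $B_{X^*}$, containing the empty set, such that for every $\Phi\in\mathcal A$:
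\begin{enumerate}[(a)]
\item there is $u\in B_X$ with $\psi(u)>0.33$ for all $\psi\in\Phi$;
\item there is $\psi\in B_{X^*}$ such that both $\Phi\cup\{\psi\}$ and $\Phi\cup\{-\psi\}$ belong to $\mathcal A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y\subset X^*$ be a separable subspace with $Y^*$ non-separable. Riesz's lemma and transfinite induction give unit vectors $z_\alpha\in Y^*$, $\alpha<\omega_1$, each at distance greater than $0.99$ from the span of its predecessors. For $\beta<\alpha$ and $t\in[0,1]$ we have
$$\|tz_\alpha-(1-t)z_\beta\|>0.33.$$
Indeed, this norm exceeds $0.99t$ if $t\ge1/3$, and is at least $1-2t$ if $t\le1/3$. Separating the segment $[z_\alpha,-z_\beta]$ from $0.33B_{Y^*}$ in the weak$^*$ topology, we find $\psi\in B_Y$ with
\begin{equation}\label{eq:sep}
z_\alpha(\psi)>0.33\quad\text{and}\quad z_\beta(-\psi)>0.33.
\end{equation}

The weak$^*$ topology of $B_{Y^*}$ has a countable base. Discard those $z_\alpha$ that have a neighbourhood containing only countably many of our vectors. Only countably many are discarded, so the remaining set $Z$ is non-empty and has no weak$^*$ isolated points. Let $\mathcal A$ consist of the finite sets $\Phi\subset B_Y$ for which
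$$Z_\Phi=\{z\in Z:\ z(\psi)>0.33\text{ for all }\psi\in\Phi\}$$
is non-empty. To get (a), extend an element of $Z_\Phi$ to an element of $B_{X^{**}}$ and apply Goldstine's theorem. To get (b), note that $Z_\Phi$ is relatively open in $Z$, so it contains two distinct points, and apply \eqref{eq:sep} to them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cuts}]
(1) Take $\kappa=1/8$ and $\theta=1.31/8$. During the procedure we attach to every cell a set $\Phi\in\mathcal A$ such that each normal of the cell has the form
$$\tfrac78\psi+\tfrac18f\quad\text{with }\psi\in\Phi,\ f\in B_{X^*}.$$
The initial cell gets $\Phi=\emptyset$.

Suppose that a cell with attached set $\Phi$ is to be cut in the direction $d$. Take $\psi$ as in Lemma \ref{lem:tree}(b). Replacing $\psi$ by $-\psi$ if necessary, we may assume $\psi(d)\ge0$. Take $f\in B_{X^*}$ with $f(d)=\|d\|$, and set $g=\frac78\psi+\frac18f$. Then $\|g\|\le1$ and $g(d)\ge\kappa\|d\|$. We attach $\Phi\cup\{\psi\}$ to the half with new normal $g$, and $\Phi\cup\{-\psi\}$ to the half with new normal $-g$.

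For any cell, the vector $u$ of Lemma \ref{lem:tree}(a) is inward, since each normal takes at $u$ a value at least $\frac78\cdot0.33-\frac18=\theta$. So Lemma \ref{lem:procedure} applies. As $1/(\kappa\theta)=64/1.31<50$, it suffices by \eqref{eq:ratio} to take $\eps$ small.

\smallskip
(2) Choose $\kappa,\theta$ close to $1$ and $\eps$ small, so that $R/(\theta-\eps)\le K$. This time we define the functionals gradually. At each moment we have a finite-dimensional subspace $E$, initially $\{0\}$, which contains all existing centres and, during stage $n$, the points $x_1,\dots,x_n$. For each cut made so far, its functional $g$ has been defined on $E$ only, and $\|g\|_{E^*}<1$. This is enough to run the procedure, because the levels of the cuts and all tests of nearness involve only values at points of $E$.

At the start of stage $n$ we add $x_n$ to $E$ and extend the existing functionals with the same norms. When a cut in a direction $d$ is required, we have $d\in E$, and we take $g\in E^*$ with $\|g\|=\kappa$ and $g(d)=\kappa\|d\|$.

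The cells in Step 3 are handled one at a time. For a given cell, pick $\lambda<1$ larger than $\theta$ and than the norms of the finitely many existing functionals. Take $u$ as in \eqref{eq:oct}; in particular $u\notin E$. Each previous cut has contributed at most one inequality to our cell. Extend the functional $g$ of that cut to $E\oplus\R u$ by setting $g(u)=\theta$ if the cut contributed the normal $g$, $g(u)=-\theta$ if it contributed $-g$, and $g(u)=0$ if it contributed nothing. For $y\in E$ and $t\in\R$,
$$|g(y+tu)|\le\max\{\|g\|_{E^*},\theta\}\,(\|y\|+|t|)\le\frac{\max\{\|g\|_{E^*},\theta\}}{\lambda}\,\|y+tu\|.$$
So all norms remain smaller than $1$, and every normal of the cell takes the value $\theta$ at $u$. We replace $E$ by $E\oplus\R u$ and use $u$ as the inward vector.

After all stages, each functional is defined on a dense subspace and has norm at most $1$ there, so it extends to an element of $B_{X^*}$. No value was ever changed after being assigned. With these extensions we therefore have a complete run of the procedure, and Lemma \ref{lem:procedure} gives the tiling.
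\end{proof}

\begin{cor}
A separable Banach space admits a convex $50$-normal tiling in each of the following cases: it fails the Radon--Nikod\'ym property; it contains an isomorphic copy of $c_0$ or $\ell_1$; it is non-reflexive and is a Banach lattice or has an unconditional basis.
\end{cor}

\begin{proof}
A Banach space is Asplund if and only if its dual has the Radon--Nikod\'ym property, and the latter property passes to closed subspaces \cite{Stegall,DU}. Hence Theorem \ref{thm:cuts}(1) applies whenever some closed subspace of $X^{**}$ fails that property. This is the case if $X$ fails it, and so if $X$ contains $c_0$. If $X$ contains $\ell_1$, then $X^{**}$ contains $\ell_\infty^*$, which fails it because $\ell_\infty$ is not Asplund. Finally, a non-reflexive space that is a Banach lattice or has an unconditional basis contains $c_0$ or $\ell_1$; see Section 1.c in each volume of \cite{LT}.
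\end{proof}

\begin{cor}
The spaces $L_1[0,1]$, $C[0,1]$ and $Y\oplus_1\ell_1$, where $Y$ is any separable Banach space, admit convex $K$-normal tilings for all $K>1$. The space $\ell_1$ admits a convex $K$-normal tiling if and only if $K>1$.
\end{cor}

\begin{proof}
These are standard examples of octahedral spaces. A $1$-normal tiling consists of balls, and $\ell_1$ has no tiling by balls \cite[Theorem A]{DRSS2}.
\end{proof}

\section{Tiling spaces whose dual has no finite cotype}\label{sec:cotype}

Theorem \ref{thm:cuts} does not apply to any reflexive space. The next result does.

\begin{thm}\label{thm:cotype}
There is an absolute constant $K$ such that every separable Banach space $X$ whose dual has no finite cotype admits a convex $K$-normal tiling.
\end{thm}

We use two known results. The first is due to Preiss \cite[Theorem 9]{Preiss}. Up to scaling, it is proved in this form in Step 3 of the proof of the main theorem of \cite{DJ}. The second is due to Maurey and Pisier \cite{MP}.

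\begin{fact}\label{fact:tubes}
There is an absolute constant $M\geq1$ such that every separable infinite-dimensional Banach space $X$ has a convex tiling in which each tile $T$ satisfies
$$c+V+B_X\subset T\subset c+V+MB_X$$
for some point $c$ and some finite-dimensional subspace $V$, both depending on $T$.
\end{fact}

\begin{fact}\label{fact:MP}
A Banach space has no finite cotype if and only if it contains $(1+\eta)$-isomorphic copies of $\ell_\infty^N$ for all $N$ and all $\eta>0$.
\end{fact}

We subdivide the tiles of Fact \ref{fact:tubes} twice. The first subdivision makes them bounded, though not uniformly so. It uses a maximal system of vectors and functionals of the kind found in \cite{FPZ,Preiss,DG}.

\begin{lem}\label{lem:bounded}
Let $V\subset X$ be a finite-dimensional subspace, and let $T$ be closed and convex with $V+B_X\subset T\subset V+MB_X$. Put $L=20(M+1)$. Then $T$ has a convex tiling in which each tile $T'$ satisfies
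$$A+B_X\subset T'\subset A+LB_X$$
for some non-empty compact convex set $A\subset V$.
\end{lem}

\begin{proof}
We may assume $V\ne\{0\}$. Choose, for as long as possible, unit vectors $y_j\in V$ and norm-one functionals $g_j\in X^*$ with $g_j(y_j)=1$ and $g_i(y_j)\le1/2$ for $i<j$. The $y_j$ are $1/2$-separated, so the process stops, and then $\max_jg_j(v)\ge\|v\|/2$ for all $v\in V$. For $m\ge0$ put $s_m=2^m(M+1)$ and
\begin{align*}
G_m&=\{x\in X:\ g_j(x)\le3s_m\text{ for all }j\},\\
P_{m,j}&=\{x\in G_{m+1}:\ g_j(x)\ge3s_m\text{ and }g_i(x)\le3s_m\text{ for }i<j\}.
\end{align*}
The sets $G_0$ and $P_{m,j}$ are closed and convex, and they cover $X$. The hyperplane $g_j=3s_m$ separates $P_{m,j}$ from $G_0$ and from all the lexicographically earlier sets $P_{m',j'}$.

Let $P$ be one of these sets, and put $T'=P\cap T$. Set $(b,s)=(0,s_0)$ if $P=G_0$, and $(b,s)=(4s_my_j,s_m)$ if $P=P_{m,j}$. In both cases $b\in V$ and $B(b,s)\subset P$. Given $x\in T'$, write $x=v+z$ with $v\in V$ and $\|z\|\le M$. Then $\|v\|\le2(6s+M)$, so $\|x-b\|\le16s+3M\le19s$. Hence the closed convex set
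$$A=\{a\in V:\ B(a,1)\subset P\},$$
which satisfies $A+B_X\subset T'$, is compact.

For $x\in T'$, convexity shows that $y=x+\frac{s_0}{s}(b-x)$ belongs to $T$ and that $B(y,s_0)\subset P$. Take $a\in V$ with $\|a-y\|\le M=s_0-1$. Then $a\in A$ and $\|x-a\|\le19s_0+M\le L$.
\end{proof}

The second subdivision splits a tile according to which of finitely many affine functions is largest, as in a power diagram \cite{Aur}. We perturb these functions by means of Fr\'echet's embedding of a finite metric space into $\ell_\infty^N$. This gives each piece a ball of fixed radius.

\begin{lem}\label{lem:power}
Suppose that $X^*$ has no finite cotype. Let $A$ be a non-empty compact convex subset of a finite-dimensional subspace $V\subset X$, and let $T$ be closed and convex with $A+B_X\subset T\subset A+LB_X$. Then $T$ has a finite convex tiling $\{C_p\}$ such that, for suitable points $c_p$,
$$B(c_p,1/10)\subset C_p\subset B(c_p,31L+11).$$
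\end{lem}

\begin{proof}
Choose a finite-dimensional subspace $G\subset X^*$ such that $\max_{g\in B_G}g(v)\ge\|v\|/2$ for all $v\in V$. Let $f:A\to[0,1]$ be continuous and strictly convex, for instance a small multiple of the square of a Euclidean norm. For $p\in B_G$ put
$$h(p)=\max_{a\in A}\big(p(a)-f(a)\big).$$
The maximum is attained at a unique point $a_p$. By uniqueness and compactness, $p\mapsto a_p$ is continuous, hence uniformly continuous, on $B_G$. The definition gives, for $p,q\in B_G$ and $a\in A$,
\begin{equation}\label{eq:conj}
h(q)-h(p)\ge(q-p)(a_p)\qquad\text{and}\qquad p(a-a_p)\le f(a)-f(a_p)\le1.
\end{equation}
Choose $t\in(0,1)$ such that $\|a_p-a_q\|\le1$ whenever $\|p-q\|\le3t$. Let $F\subset B_G$ be a finite $\delta$-net of $B_G$, where $\delta=t/(1+\diam A)$.

We claim that for all $p\in F$ and $a\in A$ there is $q\in F$ with
\begin{equation}\label{eq:neighbour}
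\|q-p\|\le3t\qquad\text{and}\qquad(q-p)(a-a_p)\ge t\big(\tfrac12\|a-a_p\|-2\big).
\end{equation}
Indeed, take $g\in B_G$ with $g(a-a_p)\ge\frac12\|a-a_p\|$, and take $q\in F$ within $\delta$ of $(1-t)p+tg$. Then $\|q-p\|\le2t+\delta\le3t$ and $(q-p)(a-a_p)\ge t(g-p)(a-a_p)-t$. The claim now follows from the second part of \eqref{eq:conj}.

The annihilator $V^\perp$ has finite codimension in $X^*$, so it has no finite cotype either. By Fact \ref{fact:MP} there are $\psi_s\in V^\perp$, $s\in F$, such that for all scalars $\alpha_s$,
$$3\max_s|\alpha_s|\le\Big\|\sum_s\alpha_s\psi_s\Big\|\le4\max_s|\alpha_s|.$$
Define $\Psi:X\to\ell_1(F)$ by $\Psi x=(\psi_s(x))_s$. The upper estimate gives $\|\Psi\|\le4$. By the lower estimate and the separation theorem, the closure of $\Psi(B_X)$ contains the ball of radius $3$. Since $\Psi(B_X)$ is convex and $F$ is finite, $\Psi(B_X)$ itself contains the ball of radius $2$. So for each $p\in F$ there is $w_p\in X$ with $\|w_p\|\le1/2$, $\psi_p(w_p)=1$ and $\psi_s(w_p)=0$ for $s\ne p$.

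For $p\in F$ put $\tau_p=\sum_{s\in F}\|p-s\|\,\psi_s\in V^\perp$. Since $\big|\|q-s\|-\|p-s\|\big|\le\|q-p\|$, we have
\begin{equation}\label{eq:tau}
\|\tau_q-\tau_p\|\le4\|q-p\|\qquad\text{and}\qquad(\tau_q-\tau_p)(w_p)=\|q-p\|.
\end{equation}
Now define $c_p=a_p+w_p$ and
$$\varphi_p(x)=p(x)-\tau_p(x)-h(p),\qquad C_p=\{x\in T:\ \varphi_p(x)\ge\varphi_q(x)\text{ for all }q\in F\}.$$
The sets $C_p$ are closed and convex, and they cover $T$. By \eqref{eq:tau}, the affine function $\varphi_p-\varphi_q$ has Lipschitz constant at most $5\|p-q\|$.

\begin{itemize}
\item \emph{Inner radius.} By \eqref{eq:conj} we have $(\varphi_p-\varphi_q)(a_p)\ge0$. Hence, by \eqref{eq:tau},
$$(\varphi_p-\varphi_q)(c_p)\ge(p-q)(w_p)+\|p-q\|\ge\tfrac12\|p-q\|.$$
So $\varphi_p\ge\varphi_q$ on $B(c_p,1/10)$. This ball is contained in $A+B_X\subset T$, and therefore in $C_p$.

\item \emph{Intersections.} If $p\ne q$, the last inequality shows that $\varphi_p-\varphi_q$ is positive at $c_p$ and negative at $c_q$. Its zero set is thus a hyperplane, and it contains $C_p\cap C_q$.

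\item \emph{Outer radius.} Let $x\in C_p$. Take $a\in A$ with $\|x-a\|\le L$, and take $q$ as in \eqref{eq:neighbour}. Since $(\varphi_q-\varphi_p)(x)\le0$, we have $(\varphi_q-\varphi_p)(a)\le15tL$. On the other hand, \eqref{eq:conj} with $p$ and $q$ exchanged, together with $\|a_q-a_p\|\le1$, gives
$$(\varphi_q-\varphi_p)(a)\ge(q-p)(a-a_q)\ge(q-p)(a-a_p)-3t\ge t\big(\tfrac12\|a-a_p\|-5\big).$$
Thus $\|a-a_p\|\le30L+10$, and $\|x-c_p\|\le31L+11$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cotype}]
The space $X$ is infinite-dimensional. Apply Lemma \ref{lem:bounded}, after a translation, to each tile given by Fact \ref{fact:tubes}, and then apply Lemma \ref{lem:power} to each of the resulting pieces. We obtain a convex $K$-normal tiling of $X$ with $K=10(31L+11)$, where $L=20(M+1)$.
\end{proof}

\begin{rem}
Theorem \ref{thm:cotype} applies to $Y\oplus_2\big(\bigoplus_n\ell_1^n\big)_{\ell_2}$ for every separable Banach space $Y$. So every separable reflexive space is $1$-complemented in a separable reflexive space that has a convex normal tiling.
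\end{rem}

\section{Starshaped tiling of an arbitrary normed space}\label{sec:star}

\begin{thm}\label{thm:star}
Every normed space $X$ admits a $42$-normal tiling in which each tile is starshaped with respect to its centre and is the closure of its interior.
\end{thm}

We shall remove translates of a cone from $X$, one after another. A small bump added at the vertex makes the centre an interior point of the tile.

Assume $X\ne\{0\}$. Fix $e\in X$ and $e^*\in X^*$ with $\|e\|=\|e^*\|=e^*(e)=1$, and consider the seminorm $p(x)=\dist(x,\R e)$. Define the open sets
$$\Gamma=\{x:\ e^*(x)+p(x)<0\},\qquad\Lambda=\{x:\ e^*(x)+3p(x)<4\},\qquad U=\Gamma\cup\Lambda.$$

\begin{lem}\label{lem:cone}
The following hold.
\begin{enumerate}[(a)]
\item $\|x\|\le|e^*(x)|+2p(x)$ for all $x\in X$.
\item $\Gamma$ is stable under sums and positive multiples, and $U$ is starshaped with respect to $0$.
\item $e^*+p<4$ on $U$. In particular $U\subset5e+\Gamma$.
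\item If $x\in U\setminus\Gamma$, then $p(x)<2$ and $-2<e^*(x)<4$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=te+z$ with $\|z\|=p(x)$. Then $|t|\le|e^*(x)|+p(x)$, which gives (a). Statement (b) holds because $e^*+p$ is sublinear and $\Lambda$ is a convex set containing $0$. Statement (c) is immediate. For (d), combine $e^*(x)+p(x)\ge0$ with $e^*(x)+3p(x)<4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Let $N\subset\Ker e^*$ be a maximal set such that $p(d-d')\ge9$ for distinct $d,d'\in N$, and well-order it. The centres are the points $d+5ne$ with $n\in\Z$ and $d\in N$. We order them first by $n$ and then by $d$, and write $\prec$ for this order. Put
$$S_c=(c+U)\setminus\bigcup_{c'\prec c}(c'+U),\qquad C_c=\overline{S_c}.$$

Given $x\in X$, the set of centres $c=d+5ne$ with $x\in c+U$ is non-empty, and its values of $n$ are bounded below by Lemma \ref{lem:cone}(c). So it has a least element, and the sets $S_c$ cover $X$. If $c'\prec c$, then $C_c\cap C_{c'}$ is contained in the boundary of the open set $c'+U$, so it has empty interior.

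Now fix a centre, and translate the whole configuration, including $N$, so that this centre is $0$. Every earlier centre has the form $c'=d'-5ke$ with $d'\in N$, where
$$\text{either}\quad d'=0,\ k\ge1,\qquad\text{or}\quad p(d')\ge9,\ k\ge0.$$

\smallskip\noindent\emph{Inner radius.} Let $\|x\|<1$. Then $x\in\Lambda$. For an earlier centre $c'$, the number $(e^*+p)(x-c')$ exceeds $4$ in the first case and $7$ in the second. By Lemma \ref{lem:cone}(c), $x\in S_0$. Hence $B(0,1)\subset C_0$.

\smallskip\noindent\emph{Outer radius.} Let $x\in S_0$. By maximality there is $d'\in N$ with $p(x-d')<9$. Since $x\notin d'-5e+\Gamma$, we get $e^*(x)>-14$. If $x\in\Gamma$, then $p(x)<-e^*(x)<14$, and $\|x\|<42$ by Lemma \ref{lem:cone}(a). Otherwise $\|x\|<8$ by (a) and (d). Hence $C_0\subset B(0,42)$.

\smallskip\noindent\emph{Starshapedness.} It suffices to treat $S_0$. Let $x\in S_0$, $0<\lambda<1$ and $z=\lambda x$. Then $z\in U$. Suppose that $z\in c'+U$ for an earlier centre $c'=d'-5ke$. We reach a contradiction in each of three cases.
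\begin{itemize}
\item $d'=0$. Then $k\geq1$, and $(e^*+p)(z)<-5k$ or $(e^*+3p)(z)<4-5k$. Both bounds are negative, so by homogeneity $x=z/\lambda$ satisfies the same inequality. Thus $x\in c'+U$, contrary to $x\in S_0$.

\item $d'\ne0$ and $x\notin\Gamma$. Lemma \ref{lem:cone}(d), applied to $x$, gives $p(z)<2$ and $e^*(z)>-2$. So $(e^*+p)(z-c')>-2+7=5$, contrary to (c).

\item $d'\ne0$ and $x\in\Gamma$. Then $z\in\Gamma$. We claim that $z\in c''+\Gamma$ for some centre $c''\prec0$. If $k\ge2$, take $c''=c'+5e$ and use (c). If $k\le1$, take $c''=c'$. Indeed, if $z-c'\notin\Gamma$, then (d) gives $p(z)>7$ and $e^*(z)>-2-5k\ge-7$, which is impossible for $z\in\Gamma$. This proves the claim. By (b), $x=z+(1-\lambda)x\in c''+\Gamma$, contrary to $x\in S_0$.
\end{itemize}

\smallskip\noindent\emph{Density of the interior.} The open cone $W=\{w:\ e^*(w)>3p(w)\}$ has $0$ in its closure and satisfies $U-W\subset U$. So if $x\in S_0$, the set $x+W$ misses $c'+U$ for all $c'\prec0$. The open set $(x+W)\cap U$ is therefore contained in $S_0$, and $x$ belongs to its closure.
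\end{proof}

\end{document}
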